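\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{note}[thm]{Note}
\newtheorem*{ack}{Acknowledgments}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Normal crossing surfaces from two conics]
{Two normal crossing surfaces\\ from a pair of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A complex surface $T$ is called {\it normal crossing}, or {\it nc}, if in
the analytic topology it looks locally like a union of coordinate planes
in $\CC^3$. Such a surface has a canonical line bundle $\omega_T$ and a
smooth normalization $n:X\to T$. They are related by the adjunction formula
$n^*\omega_T\cong\omega_X(D)$, where $D\subset X$ is the reduced curve
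lying over the singularities of $T$. We write
$$
R(T):=\sum_{m\geq 0}H^0(T,\omega_T^m)
$$
for the canonical ring. A projective $T$ is of {\it general type} if
$|\omega_T^m|$ maps it birationally onto its image for some $m>0$.

This note gives a short proof of the following two results of Koll\'ar
\cite{kol}.

\begin{prop}\label{prop1}
The canonical ring of an irreducible, projective, nc surface of general
type need not be finitely generated. The surface $T_1$ of (\ref{exmp1})
is an example.
\end{prop}

\begin{prop}\label{prop2}
On an irreducible, quasi-projective, nc surface $T$, ampleness of
$n^*\omega_T$ does not imply ampleness of $\omega_T$. The surface $T_2$ of
(\ref{exmp2}) is an example.
\end{prop}

In \cite{kol} the first surface is built from a genus 2 pencil with two
prescribed nodal fibers on a surface with ample canonical class. One passes
to a minimal model, computes the local pluricanonical algebra at its
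singular points using residues, and then globalizes. The second surface is
built from a quotient of a product of curves and needs another residue
computation. Later papers, such as \cite{ak, landi}, refer to \cite{kol}
for the failure of finite generation.

Our surfaces are different. Both come from gluing two plane conics to each
other, and $T_2$ is an open subset of $T_1$. If $F$ is the quartic equation
of the pair of conics, we find that
$$
R(T_1)=R(T_2)=\CC+F\cdot\CC[x,y,z].
$$
Both propositions can be read off from this formula. Its proof comes down
to the fact that a form of degree $m>0$ with $4m$ zeros on a smooth conic
vanishes on the conic. No minimal models, residues or local pluricanonical
algebras are needed.

We keep Koll\'ar's basic idea, which is to match nodes of the gluing curve
with smooth points, and to restore normal crossings by blowing up these
smooth points and gluing the exceptional curves in pairs. Gluings of two
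conics that match nodes with nodes give stable Godeaux surfaces; see
\cite{fpr, mlp}. For the failure of ampleness alone, another very short
example is the punctured affine plane with its two axes glued by
$t\mapsto t^{-1}$, described in \cite{stacks}.

\begin{say}[Gluing along curves]\label{glue}
Let $X$ be a smooth, irreducible, projective surface, $D\subset X$ a
reduced curve and $g:D\to D'$ a finite surjection onto a reduced projective
curve. We use the standard pinching construction \cite[5.4]{ferrand}. It
gives a proper variety $T\supset D'$ and a finite surjection $n:X\to T$
which extends $g$, maps $X\setminus D$ isomorphically onto
$T\setminus D'$, and satisfies
$$
\OO_T=\bigl\{h\in n_*\OO_X : h|_D \mbox{ is pulled back from } D'\bigr\}.
\eqno{(\ref{glue}.1)}
$$
In particular $T$ is irreducible with normalization $X$. Since
(\ref{glue}.1) presents $\OO_T$ as the kernel of a map of coherent sheaves,
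it also holds for holomorphic functions.

Suppose that $L$ is an ample line bundle on $X$ and that $L|_D\cong g^*M$
for a line bundle $M$ on $D'$. Then $T$ is projective. Indeed, let
$N\subset n_*L$ consist of the sections whose restriction to $D$ comes from
$M$. As $n$ is finite, a generator of $M$ at a point $q\in D'$ lifts to a
generator of $L$ near $n^{-1}(q)$. By (\ref{glue}.1), this lift generates
$N$ near $q$. So $N$ is a line bundle with $n^*N\cong L$, and on proper
varieties ampleness descends along finite surjections
\cite[Exercise III.5.7(d)]{hartsh}.
\end{say}

\begin{say}[Descending sections]\label{sections}
Let $N$ be any line bundle on $T$ and $s\in H^0(X,n^*N)$. We need one
sufficient and one necessary condition for $s$ to come from $T$.

(\ref{sections}.1) If $s|_D=0$, then $s$ is the pull back of a section of
$N$. This follows from (\ref{glue}.1) by trivializing $N$ locally.

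(\ref{sections}.2) Let $\sigma:C_1\to C_2$ be an isomorphism of smooth
irreducible curves in $X$ with $n\circ\sigma=n|_{C_1}$. If $s$ comes from
$N$ over some open subset of $T$ that meets $n(C_1)$, then
$s|_{C_1}=\sigma^*(s|_{C_2})$. Indeed, these are sections of the same line
bundle $(n|_{C_1})^*N$, and they agree on a dense subset of $C_1$.
\end{say}

\begin{exmp}\label{exmp1}
Take smooth conics $C_1,C_2\subset\PP^2$ meeting in 4 distinct points
$p_1,\dots,p_4$, and let $F\in\CC[x,y,z]$ be the equation of $C_1+C_2$.
A general isomorphism $\sigma:C_1\to C_2$ satisfies $\sigma(p_i)\neq p_j$
for all $i,j$. Fix such a $\sigma$. Then the 12 points
$$
a_i:=\sigma^{-1}(p_i)\in C_1,\qquad p_i\in C_1\cap C_2,\qquad
b_i:=\sigma(p_i)\in C_2
$$
are distinct. Let $\pi:X\to\PP^2$ be the blow-up of the 8 points $a_i,b_i$,
with exceptional curves $A_i,B_i$. We keep the names $C_1,C_2$ for the
birational transforms, and the names of the points on them. Thus
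$a_i=A_i\cap C_1$ and $b_i=B_i\cap C_2$. Set
$$
E:=\sum_{i=1}^4(A_i+B_i)\quad\mbox{and}\quad D:=C_1+C_2+E=\pi^*(F=0).
$$
The singularities of $D$ are the 12 nodes $a_i,p_i,b_i$.

Form a curve $D'$ from the disjoint union of $C_1,A_1,\dots,A_4$ by
identifying, for each $i$, the points $p_i\in C_1$, $a_i\in C_1$ and
$a_i\in A_i$ to a single point $q_i$. A function near $q_i$ is a triple of
functions on the branches with the same value at $q_i$.

Choose isomorphisms $\tau_i:A_i\to B_i$ with $\tau_i(a_i)=b_i$. Let
$g:D\to D'$ be given by the identity on $C_1$ and $A_i$, by $\sigma^{-1}$
on $C_2$, and by $\tau_i^{-1}$ on $B_i$. Each of the nodes $a_i,p_i,b_i$ is
sent to $q_i$ along both of its branches, so $g$ is a morphism.
Let $n:X\to T_1$ be the result of gluing by $g$ as in (\ref{glue}).
\end{exmp}

\begin{exmp}\label{exmp2}
Set $T_2:=T_1\setminus n(E)$. Its normalization is
$$
U:=X\setminus\bigl(E\cup\{p_1,\dots,p_4\}\bigr)
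\cong\PP^2\setminus\{a_i,p_i,b_i: 1\leq i\leq 4\}.
$$
\end{exmp}

We first check that these surfaces are nc, and then compute the two
canonical rings together.

\begin{say}[Local computation]\label{loc}
Let $u,v,w$ be analytic coordinates centered at $q_i$ on the branches
$(C_1,p_i)$, $(C_1,a_i)$, $(A_i,a_i)$ of $D'$, in this order. The preimage
of $q_i$ consists of three nodes of $D$, and $g$ maps their branches
isomorphically onto branches of $D'$ as follows:
$$
p_i:\ u \mbox{ and } v,\qquad
a_i:\ v \mbox{ and } w,\qquad
b_i:\ u \mbox{ and } w.
$$
Coordinates on the two branches of a node extend to coordinates on $X$ in
which the branches are the axes. So we can identify the germs of $X$ at
$p_i,a_i,b_i$ with the three coordinate planes of $\CC^3_{u,v,w}$, in such
a way that $g$ identifies axes of the same name.

By (\ref{glue}.1), a function on $T_1$ near $q_i$ is a triple of functions
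$h_{uv},h_{vw},h_{uw}$ on the planes, having common restrictions
$h_u,h_v,h_w$ to the axes and a common value $h_0$ at the origin. This is
the same as a function on $(uvw=0)$, since such a triple is the restriction
of
$$
h_{uv}+h_{vw}+h_{uw}-h_u-h_v-h_w+h_0.
$$
At any other point of $D'$ we get in the same way two planes glued along
one axis. Hence $T_1$ is nc, its singular locus is $D'$, and
$n^*\omega_{T_1}\cong\omega_X(D)$.
\end{say}

\begin{say}[Global computation]\label{ring}
Let $H$ be the pull back to $X$ of a line. Since $K_X\sim-3H+E$ and
$D\sim 4H$, we have
$$
n^*\omega_{T_1}\cong\OO_X(H+E).
$$
Let $e$ be a section of $\OO_X(E)$ with divisor $E$. It has no zeros on
$U$, and $U$ is the complement of a finite set in $\PP^2$. So the sections
of $n^*\omega_{T_1}^m$ over $U$ are exactly the products $fe^m$, where $f$
is a form of degree $m$. All of them are regular on $X$. Sending $fe^m$
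to $f$ gives inclusions of graded rings
$R(T_1)\subset R(T_2)\subset\CC[x,y,z]$. We claim that
$$
R(T_1)=R(T_2)=\CC+F\cdot\CC[x,y,z].
\eqno{(\ref{ring}.1)}
$$

Let $f$ be a form of degree $m>0$ and set $s:=fe^m$. If $F$ divides $f$,
then $s|_D=0$, so $f\in R(T_1)$ by (\ref{sections}.1).

Conversely, assume that $f\in R(T_2)$. Then $s|_{C_1}=\sigma^*(s|_{C_2})$
by (\ref{sections}.2). The section $e$ is nonzero at $p_i$ but vanishes at
$\sigma(p_i)=b_i$. Therefore
$$
\ord_{p_i}(f|_{C_1})=\ord_{p_i}(s|_{C_1})=\ord_{b_i}(s|_{C_2})\geq m
\quad\mbox{for } i=1,\dots,4.
$$
Thus $f|_{C_1}$ has at least $4m$ zeros. It is a section of a line bundle
of degree $2m$, so it is zero. Then $s|_{C_1}=0$, hence also $s|_{C_2}=0$.
So $f$ vanishes on both conics, and $F$ divides $f$. This proves
(\ref{ring}.1).
\end{say}

\begin{say}[Proof of (\ref{prop1})]\label{pf1}
By (\ref{ring}.1), a product of two homogeneous elements of positive degree
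in $R(T_1)$ is divisible by $F^2$. Hence, for every $m\geq 4$, the element
$Fx^{m-4}$ lies outside the subalgebra generated in degrees less than $m$.
So $R(T_1)$ is not finitely generated.

The sections $Fx,Fy,Fz$ of $\omega_{T_1}^5$ define a birational map to
$\PP^2$, so $T_1$ is of general type.

For projectivity we apply (\ref{glue}) to $L:=\OO_X(9H-E)$. This is very
ample: it is the pull back of $\OO(1,\dots,1)$ under the embedding
$X\to\PP^2\times(\PP^1)^8$ given by $\pi$ and the projections from the
8 blown-up points. It has degree 14 on $C_1,C_2$ and degree 1 on $A_i,B_i$.
All these curves are isomorphic to $\PP^1$, so there are isomorphisms
$$
\phi:L|_{C_1}\to\sigma^*(L|_{C_2})\quad\mbox{and}\quad
\psi_i:L|_{A_i}\to\tau_i^*(L|_{B_i}).
$$
On fibers, $\phi$ gives maps $L_{a_i}\to L_{p_i}\to L_{b_i}$. Multiply each
$\psi_i$ by a constant so that at $a_i$ it equals this composite.

Glue $L|_{C_1}$ and the $L|_{A_i}$ to a line bundle $M$ on $D'$, using the
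identity of $L_{a_i}$ and $\phi:L_{a_i}\to L_{p_i}$ to identify the three
fibers over $q_i$. Map $g^*M$ to $L|_D$ by the identity on $C_1$ and $A_i$,
by $\phi$ on $C_2$, and by $\psi_i$ on $B_i$. These maps agree at $a_i$ and
$p_i$ by the definition of $M$, and at $b_i$ by the choice of $\psi_i$.
Thus $g^*M\cong L|_D$, and $T_1$ is projective. \qed
\end{say}

\begin{say}[Proof of (\ref{prop2})]
As an open subset of $T_1$, the surface $T_2$ is irreducible, nc and
quasi-projective. The line bundle
$n^*\omega_{T_2}\cong\OO_{\PP^2}(1)|_U$ is very ample. On the other hand,
(\ref{ring}.1) shows that the nonempty curve $n(C_1)\cap T_2$ lies in the
base locus of $\omega_{T_2}^m$ for every $m>0$. So no positive power of
$\omega_{T_2}$ is globally generated, and it cannot be ample. \qed
\end{say}

\begin{note}
Our $X$ is rational, while the first example of \cite{kol} has a
normalization of general type. We can arrange this too, by placing the same
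conics on a quintic surface.

Write $C:=C_1+C_2=(t=F=0)\subset\PP^3$ and set $S:=(tG+\ell F=0)$, where
$\ell$ and $G$ are general forms of degrees 1 and 4. By Bertini's theorem,
$S$ is smooth away from $C$. Along $C$ the differential of the equation is
$G\,dt+\ell\,dF$. It is nowhere zero, since $dF$ does not involve $dt$, and
$G$ is nonzero at the finitely many points of $C$ where $\ell\,dF$
vanishes. So $S$ is smooth and $\omega_S\cong\OO_S(1)$.

By adjunction, $P:=\omega_S(C)$ has degree $-2+4=2$ on each conic. It has
positive degree on every other curve, and hence
$P^2=P\cdot K_S+P\cdot C>0$. So $P$ is ample by the Nakai--Moishezon
criterion.

Now repeat the construction with $S$ in place of $\PP^2$. The check in
(\ref{loc}) is unchanged, and so is the proof of projectivity if we take
$L:=\pi^*\OO_S(k)\otimes\OO_X(-E)$ with $k\gg 1$. We have
$n^*\omega_{T_1}\cong\pi^*P\otimes\OO_X(E)$, and (\ref{ring}), with $P$ in
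place of $\OO_{\PP^2}(1)$, gives
$$
R(T_1)=R(T_2)=\CC+\sum_{m\geq 1}H^0\bigl(S,P^m(-C)\bigr).
$$
For $m\gg 1$ the bundle $P^m(-C)$ is very ample. So $T_1$ is of general
type, and in every large degree $R(T_1)$ has an element vanishing only to
first order along $C$. Products of elements of positive degree vanish to
order at least 2 along $C$, so again $R(T_1)$ is not finitely generated.
\end{note}

\begin{ack}
Besides the gluing idea mentioned above, the use of (\ref{sections}.1) to
produce pluricanonical forms is taken from \cite{kol}. The principle that a
fixed curve of bounded positive multiplicity prevents finite generation
goes back to Zariski \cite{zar}. The descent of $L$ in (\ref{glue}) is a
case of Milnor patching; see \cite[2.2]{ferrand}.
\end{ack}

\begin{thebibliography}{MLP15}

\bibitem[AK17]{ak}
F.~Ambro and J.~Koll\'ar, \emph{Minimal models of semi-log-canonical
pairs}, arXiv:1709.03540.

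\bibitem[Fer03]{ferrand}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math.
France \textbf{131} (2003), 553--585.

\bibitem[FPR16]{fpr}
M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Gorenstein stable Godeaux
surfaces}, arXiv:1611.07184.

\bibitem[Har77]{hartsh}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics,
vol.~52, Springer, 1977.

\bibitem[Kol07]{kol}
J.~Koll\'ar, \emph{Two examples of surfaces with normal crossing
singularities}, arXiv:0705.0926; Sci. China Math. \textbf{54} (2011),
1707--1712.

\bibitem[Lan26]{landi}
A.~Landi, \emph{Finite generation of relative log canonical algebras of
semi-dlt pairs}, arXiv:2609.36018.

\bibitem[MLP15]{mlp}
M.~Mendes Lopes and R.~Pardini, \emph{Godeaux surfaces with an Enriques
involution and some stable degenerations}, arXiv:1502.04621.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter
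``Examples'', section ``Non-quasi-affine variety with quasi-affine
normalization''.

\bibitem[Zar62]{zar}
O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an
effective divisor on an algebraic surface}, Ann. of Math. (2) \textbf{76}
(1962), 560--615.

\end{thebibliography}

\end{document}
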